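# Linear-Time Coding at the Random Coding Exponent with a Constant Number of Feedback Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known fixed-length codes for general discrete memoryless channels either need exponential time in the worst case, fall short of the optimal error exponent, or feed back every channel output. This paper shows that a constant number of feedback bits avoids all three limitations. For every rate and every $\epsilon>0$, we construct deterministic fixed-length codes whose error exponent is within $\epsilon$ of the random coding exponent, whose encoder and decoder run in linear time in the worst case, and whose total feedback is bounded independently of the block length. Above the critical rate, no code has a better exponent, even with full feedback and unlimited computation. For a given input distribution, one code serves all channels. The feedback may itself be sent over a noisy channel. The main new idea is to use the feedback to choose how the blocks of a concatenated code are merged.

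## I. Introduction

Above the critical rate, the optimal error exponent of a discrete memoryless channel (DMC) has been known since the 1960s, because the random coding exponent [1] meets the sphere packing bound [2]. Attaining it efficiently is a long-standing problem. Forney's concatenated codes [3] and their multilevel version by Blokh and Zyablov [4] can be decoded in polynomial time, and even in linear time [5], [6], but they lose in the exponent. On the binary symmetric channel, the Blokh–Zyablov exponent tends to a quarter of the optimum as the rate approaches capacity. We know of no published code with worst-case polynomial-time decoding that closes this gap.

Feedback cannot raise the exponent above the critical rate [7], [8], but it can simplify coding. The schemes of Zigangirov [9], D'yachkov [10], and Nakiboğlu and Zheng [11] use it to obtain large exponents. Zong [12] recently characterized the feedback reliability function of every DMC, with no constraint on coding complexity. Building on posterior matching [13], Li and El Gamal [14] gave a scheme of complexity $O(n\log n)$ for every DMC. Its exponent agrees with the sphere packing bound to second order at capacity, and they asked whether exact agreement is possible above some rate.

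All of these schemes return every output to the encoder without noise. Limited feedback has been studied for achieving capacity [15], [16], and for adversarial errors, where $\Theta(\log n)$ bits are necessary and sufficient for the best error resilience [17].

This paper gives a fixed-length scheme that (i) comes within any $\epsilon>0$ of the random coding exponent of every DMC at every rate, (ii) runs in $O(n)$ time in the worst case, and (iii) uses $O(1)$ bits of feedback in total. If the number of feedback bits grows arbitrarily slowly, the scheme attains the sphere packing bound exactly, from the critical rate to capacity. This reaches the goal set in [14], by a different scheme and with almost no feedback. The result survives when the return link is as noisy as the forward channel, and near capacity any return link of positive capacity suffices. The constants are very large, so the result is a theoretical one.

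We borrow several tools: the empirical mutual information metric [18], the outer codes of Guruswami and Indyk [5], and generalized minimum distance decoding [3]. Evening out noise with expanding graphs goes back to Alon, Edmonds and Luby [19], and checking progress with hashes to Schulman [20]. The new elements are the merging rule, the tests that expose wrongly decoded blocks at no cost in exponent, and their analysis.

Section II describes the scheme. Section III states the main results and bounds the probability of error, and Section IV treats the complexity. The proofs of the corollary and of the longer lemmas are in the appendices.

**Remark 1:** Rates are in nats and messages are equally likely. We write $[N]=\{1,\dots,N\}$, $d(\cdot,\cdot)$ for Hamming distance, $v_G$ for the restriction of a vector $v$ to a set $G$, and $\mathbf 1\{\cdot\}$ for an indicator. Running times refer to a random access machine with $O(\log n)$-bit words that holds the description of the code. That description has $O(n)$ words.

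## II. New Feedback Coding Scheme

Our starting point is a concatenated code. Cut the message into blocks of constant size, protect the blocks with an outer code of high rate, and send a random codeword for each block. Two things go wrong at the exponential scale.

First, the noise may be uneven, so that some blocks need more channel uses than others. Naming those blocks would take $\Theta(n)$ feedback bits. Second, more blocks than the outer code can correct may be decoded wrongly with apparent confidence. This is far more likely than the target error probability, and excluding it block by block would cost a fixed part of the rate.

The scheme has a *repair* phase for the first problem, and *check* and *locate* phases for the second.

### A. Ingredients

Fix alphabets $\mathcal X,\mathcal Y$ with $|\mathcal X|\ge2$, a rate $R>0$, and an input pmf $P$ with rational entries. Let $\tau$ be a large multiple of the denominator of $P$, and put

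$$\eta=1/\tau,\qquad \beta=\tau\lceil\ln|\mathcal X|\rceil .$$

In Sections II and III and in Appendices C–E, the constants in $O(\cdot)$ depend only on the alphabets and on $R$, except in statements about running time. In particular they do not depend on $\tau$, and $\eta\beta=O(1)$.

**1) Scores.** A *slot* consists of $\tau$ channel uses. Let $Q$ be uniform on the sequences in $\mathcal X^\tau$ of type $P$. With $\hat I$ the empirical mutual information, the *score* of a codeword $x$ against an output $y$ is

$$\lambda(x,y)=\left\lfloor\ln\frac{1+(\tau+1)^{-2|\mathcal X||\mathcal Y|}e^{\tau\hat I(x;y)}}{2}\right\rfloor\in[-1,\beta].$$

There are at most $(\tau+1)^{|\mathcal X||\mathcal Y|}$ joint types. For fixed $y$ and $X\sim Q$, each has probability at most $(\tau+1)^{|\mathcal X|}e^{-\tau\hat I}$. Hence

$$\mathbb E\,e^{\lambda(X,y)}\le1\quad\text{for every }y. \tag{1}$$

**2) Outer codes.** We use the following theorem of Guruswami and Indyk [5]. Let $0<r<1$ and $\eta>0$. There is an $a_0$ such that, for every multiple $a$ of $a_0$ and all large $N$, there is a code of length $N$ over $\{0,1\}^a$ with rate at least $r$. It can be encoded in $O(N)$ time, and decoded in $O(N)$ time from $n_e$ errors and $n_x$ erasures whenever

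$$2n_e+n_x\le(1-r-\eta)N .$$

Multiples of $a_0$ come from interleaving, and intermediate lengths from padding. We let the decoder return some codeword, within the same time, on every input.

The *message code* $\mathcal C\subseteq\mathcal V^N$ has $r=1-2\eta$, and we put $k=\ln|\mathcal V|$. It corrects $\eta N/2$ errors, and its distance exceeds $\eta N$. We identify the message with its codeword $c$ and call the symbols $c_i$ *blocks*.

**3) Tags and checksums.** Let $K_0=4\tau^3$ and $q=4^{\tau\beta}$. Fix permutations $\pi_1,\dots,\pi_{K_0}$ of $[N]$ such that

$$|U|>\eta N/2\ \Longrightarrow\ \big|\{j:\pi_a(j)\notin U\text{ for all }a\}\big|\le\eta^2N. \tag{2}$$

They exist by Appendix B. Given independent uniformly random functions $h_{i,a}:\mathcal V\to\mathbb Z_q$, the *tags* and *checksums* of a vector $c\in\mathcal V^N$ are

$$u_i(c)=\big(h_{i,a}(c_i)\big)_{a\in[K_0]},\qquad \sigma_j(c)=\sum_{a=1}^{K_0}h_{\pi_a(j),a}\big(c_{\pi_a(j)}\big).$$

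Each tag enters at most $K_0$ checksums, and different checksums use different functions.

The *tag code* maps a tag vector $u$ to a codeword $z(u)\in\Sigma^N$. It is the code of [5] with $r=\eta$ and $\eta\ln|\Sigma|\ge K_0\ln q$, restricted to the tag vectors. Distinct codewords agree in fewer than $2\eta N$ positions.

**4) Balanced partitions.**

**Lemma 1** (balancing). *For every integer $b\ge2$ there are $K$ and $D$ with the following property. For every multiple $m$ of $K$, there are $D$ partitions of $[m]$ into sets of size $K$ such that, for every $f:[m]\to\{0,\dots,b\}$ with mean at least $2$, one of the partitions has mean of $f$ at least $1$ on at least a fraction $1-\eta$ of its sets.*

The proof is in Appendix B.

**5) Parameters.** The remaining constants are chosen in the following order.

- $H=\lceil\ln|\Sigma|\rceil$, $\mu=\tau H$ and $T=\tau\mu$. Note that $H\ge\tau$.
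- $K_1,D_1$ are given by Lemma 1 with $b=2\tau+2T$.
- $\zeta=\eta/(K_0K_1^T)$ and $\Lambda=2\beta T/\zeta$.
- $J=a_0\Lambda$, where $a_0$ belongs to the message code.
- $k$ is the smallest admissible value with $(1-2\eta)k>R\tau J$.
- $K_2,D_2$ are given by Lemma 1 with $b=\lceil k+\Lambda\rceil$.

None of these depends on $n$. Let $N$ be the largest multiple of $K_1^TK_2^J$ with $\tau JN\le n$. The boundedly many channel uses left over are ignored. For large $n$ there are at least $e^{nR}$ messages, and

$$kN\le nR+O(JN),\qquad JN\le n/\tau. \tag{3}$$

### B. Rounds and phases

Transmission consists of $J$ *rounds* of $N$ slots each. The rounds are grouped into *cycles*, and each cycle has its own independent functions $h_{i,a}$.

Before each round the decoder sends an *instruction*. It names a vector $\xi$ and a partition of $[N]$ into *cells*. The vector is $c$, or $\sigma(c)$ or $z(u(c))$ for a specified cycle. The partition is obtained from singletons by repeated merging, each time by one of the partitions of Lemma 1. There are at most $3J(D_1+D_2+1)^J$ instructions, so the total feedback is bounded independently of $n$.

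For each round, instruction and slot $j$ there is a table of codewords, indexed by the possible values of $\xi_G$, where $G$ is the cell containing $j$. All table entries are drawn independently from $Q$. The encoder sends the entry indexed by the true value of $\xi_G$, which we call the *true answer*. The score of any vector $v$ in this slot is the score of the entry indexed by $v_G$.

In the repair and check phases, each cell has a *gap*, $\operatorname{gap}(G)\ge0$, which is additive when cells are merged. All cells have the same size. Put

$$f(G)=\big\lfloor\operatorname{gap}(G)/(\beta|G|)\big\rfloor ,$$

and call the mean of $f$ over the cells the *level*. If the level is at least $2$, Lemma 1 gives a way to merge the cells such that

$$\text{the new cells with }\operatorname{gap}(G)<\beta|G|\text{ contain at most }\eta N\text{ positions.} \tag{4}$$

In a *balanced round*, the decoder finds this merge by trying all $D$ options and requests the vector along the new partition. We write $\Gamma$ for the sum of the gaps. It lies between $\beta N$ times the level and $\beta N$ times the level plus one.

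Each cycle proceeds as follows, until the $J$ rounds run out.

**Repair phase.** The partition used here is kept from one cycle to the next. The decoder also keeps a *penalty* for each value of each block, initially zero. For $v\in\mathcal V^N$, let $A(v)$ be the total score of $v$ in all repair rounds so far, minus the penalties of its blocks. Then $A(v)=\sum_GA_G(v_G)$. Define

$$\operatorname{gap}(G)=\min_{x\in\mathcal V^G}\ln\sum_{v\in\mathcal V^G}\exp\big(A_G(v)-A_G(x)+\Lambda d(v,x)\big). \tag{5}$$

Taking $x$ to maximize $A_G$ shows that $\operatorname{gap}(G)\le(k+\Lambda)|G|$.

While the level is at least $2$, the decoder requests $c$ in balanced rounds, using $K_2,D_2$. It then forms an estimate $\hat c$ from the minimizers in (5), breaking ties in a fixed way. Put $\hat u=u(\hat c)$ and $\hat\sigma=\sigma(\hat c)$.

**Check phase.** The partition starts afresh from singletons. Let $L(v)=\sum_GL_G(v_G)$ be the total score of $v\in\mathbb Z_q^N$ in this phase, and define

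$$\operatorname{gap}(G)=\ln\sum_{v\in\mathbb Z_q^G}\exp\big(L_G(v)-L_G(\hat\sigma_G)\big). \tag{6}$$

Initially $\operatorname{gap}(G)=\beta|G|\,\tau\ln4$, and a round changes it by at most $2\beta|G|$. So $f\le2\tau+2T$ throughout.

The decoder requests $\sigma(c)$ in balanced rounds, using $K_1,D_1$. The phase ends with a *pass* when the level is below $2$, with an *alarm* when the level is at least $\mu$, and otherwise with a *timeout* after $T$ rounds. A pass or a timeout ends the cycle.

**Locate phase.** This phase follows an alarm. Set $\Omega=0$ and $p_i=0$ for all $i$. The phase consists of *steps*. In each step the decoder requests $z(u(c))$ along singletons for $H$ rounds.

At position $j$, let $y_j\in\Sigma$ be a symbol with the highest total score in the step, and let $\omega_j\in\{0,\dots,2H\beta\}$ be its lead over the second highest. For a tag vector $v$ define

$$\operatorname{corr}(v)=\sum_j\omega_j\big(2\cdot\mathbf 1\{z_j(v)=y_j\}-1\big).$$

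For each $\theta\in[2H\beta]$, the decoder erases the positions with $\omega_j<\theta$ and decodes the tag code. Let $v$ be a result with the largest correlation. Put $\omega=\max\{0,\operatorname{corr}(v)\}$ and $F=\{i:v_i\ne\hat u_i\}$.

- If $|F|\ge\zeta N$, the step is *far*, and $\lfloor\omega/|F|\rfloor$ is added to $p_i$ for every $i\in F$.
- Otherwise the step is *near*, and $\omega$ is added to $\Omega$.

The phase ends when $\Omega\ge\mu\beta N$ or after $T$ rounds. Then $p_i$ is added to the penalty of the value $\hat c_i$ of block $i$. There are at most $T/H$ steps and $\omega\le2H\beta N$, so $p_i\le\Lambda$.

**Decision.** The decoder applies the decoder of $\mathcal C$ to the estimate $\hat c$ of every completed repair phase, which gives a list of bounded size. It outputs a list entry $c'$ that maximizes

$$\Delta(c')=\sum_{\text{passed checks}}L\big(\sigma(c')\big).$$

If the list is empty, it outputs a fixed message.

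Three features of the scheme deserve explanation.

1) Merging replaces the naming of blocks. The decoder never says which blocks are uncertain. It picks a partition in which nearly every cell contains uncertainty, so that nearly every slot is useful. The number of rounds is constant, so the cells stay small enough for exhaustive search.

2) The check is short and the search is long. Wrong blocks can hide when their checksums happen to be right. A pass collects only about as much score as such a collision costs in log-probability. The longer search starts only after strong evidence of a mismatch.

3) A penalty equals the evidence for it. A penalty on a correct value wastes repair rounds, but it requires an equally unlikely event in the locate phase. A penalty on a wrong value uses up locate rounds, but it exposes an equally unlikely event in the repair phase.

## III. Analysis of the Probability of Error

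For a DMC $W$, the constant composition random coding exponent [18] is

$$E_r(R,P,W)=\max_{0\le\rho\le1}\{E_0(\rho,P,W)-\rho R\},\qquad E_0(\rho,P,W)=\min_V\{D(V\|W|P)+\rho I(P,V)\}.$$

Its maximum over $P$ is Gallager's exponent $E_r(R)$. This equals the sphere packing exponent $E_{sp}(R)$ between the critical rate $R_{cr}$ and the capacity $C$.

**Theorem 1.** *Fix $\mathcal X,\mathcal Y$, a rational pmf $P$ on $\mathcal X$, $R>0$ and $\epsilon>0$. There is a constant $B$ such that, for every large $n$, some deterministic code of length $n$ and rate at least $R$ has the following properties.*

1. *It uses at most $B$ bits of noiseless feedback in total.*
2. *Its encoder and decoder run in $O(n)$ time for every message and every output sequence.*
3. *On every DMC $W$ from $\mathcal X$ to $\mathcal Y$,*

$$P_e^{(n)}\le\exp\big(-n(E_r(R,P,W)-\epsilon)\big).$$

Now suppose that the feedback passes through a DMC $W'$. This channel is used at most $n$ times in total, in bursts between the forward rounds. Its zero-rate exponent is

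$$\kappa=\max_{P'}\Big\{-\sum_{a,b}P'(a)P'(b)\ln\sum_y\sqrt{W'(y|a)W'(y|b)}\Big\},$$

which is positive whenever $W'$ has positive capacity.

**Theorem 2.** *With feedback over $W'$, properties 2 and 3 of Theorem 1 hold with $E_r(R,P,W)$ replaced by*

$$\max_{0\le\rho\le1}\big\{\min(E_0(\rho,P,W),\kappa)-\rho R\big\}.$$

**Corollary 1.** *Let $R_{cr}<R<C$, and let $B(n)\to\infty$ arbitrarily slowly. There are codes of rate at least $R$, with at most $B(n)$ feedback bits and running time at most $nB(n)$ for large $n$, such that*

$$-n^{-1}\ln P_e^{(n)}\to E_{sp}(R).$$

*No sequence of fixed-length feedback codes has a larger exponent. The same exponent and running time are attained over a noisy return channel if $W'=W$, or if $W'$ has positive capacity and $R$ is close enough to $C$.*

The corollary is proved in Appendix A.

**Example** (Binary Symmetric Channel): For $\mathrm{BSC}(0.1)$ we have $C\approx0.368$ and $R_{cr}\approx0.131$. At $R=0.2$, our scheme approaches $E_{sp}(R)\approx0.040$ with a bounded number of feedback bits. The exponent proved in [14], with $n$ feedback bits, is below $0.028$ at this rate. A return channel $\mathrm{BSC}(p')$ has $\kappa=-\frac12\ln\big(2\sqrt{p'(1-p')}\big)$, while $E_0\le\ln1.25$ for $\rho\le1$. So nothing is lost at any rate when $p'\le0.115$.

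### A. Proof of Theorems 1 and 2

Let $S$ be the total score of the true answers. Specifying the message should take a score of about $kN$. We show that an error with a larger $S$ requires the wrong answers to make up the difference $S-kN$ by chance. By (1), this has probability about $e^{-(S-kN)}$. Averaging this bound over $S$ gives the random coding exponent.

Fix the message $c$. Probabilities are over the tables, the functions $h_{i,a}$ and the channel noise.

**Removing the adaptivity.** The *record* of a run lists the instructions, the phase boundaries, and the outcomes of the checks. For each far step it also lists the set $F$ and the integer $\lfloor\omega/|F|\rfloor$. The number of possible records is at most $2^{JN}$ times a number that does not depend on $n$.

For a fixed record $\alpha$, the *forced run* takes all these items from $\alpha$, whatever the outputs are. It computes scores, estimates and the list by the usual formulas. We couple it to the actual run by using the same tables, functions and noise. If the actual record is $\alpha$, the two runs coincide, and we call the forced run *consistent*.

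In a forced run, let $\mathcal G$ be generated by the codewords of the true answers and the outputs of all slots. Whichever table entry is the true one, it has law $Q$ and is independent of the other entries. So the functions $h_{i,a}$ are independent of $\mathcal G$. Given both, the codewords of the wrong answers to the recorded instructions are independent with law $Q$. This remains true when the encoder receives a wrong instruction, because it then uses a different table.

We condition on $\mathcal G$ and reveal the remaining randomness in the following order.

1. Reveal the wrong codewords of all repair rounds, in time order. The penalty increments are part of $\alpha$, so this determines every estimate $\hat c$ and the final list.
2. For each cycle in turn, reveal its functions $h_{i,a}$, and then the wrong codewords of its check and locate rounds, in time order.

A *factor* for a stretch of this sequence is a nonnegative random variable that is determined at the end of the stretch and has conditional mean at most one at its start. The product of factors for disjoint stretches has mean at most one given $\mathcal G$. Our basic factor is the following.

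**Lemma 2** (one round). *Suppose $\xi$ is requested along a partition. Let $\Phi=\prod_G\Phi_G>0$, where $\Phi_G=\sum_v\varphi_G(v)$ and the weights $\varphi_G(v)\ge0$ are known before the round. Let $\Phi^+$ be obtained by multiplying each $\varphi_G(v)$ by the exponential of the score of $v$ in the slots of $G$. Call $G$ exposed if $\varphi_G(\xi_G)>e^{-\beta|G|}\Phi_G$, and let $m$ be the number of positions in exposed cells. Then $2^{-N}e^{-\beta m}\Phi^+/\Phi$ is a factor.*

*Proof.* By (1), $\mathbb E\,\Phi_G^+\le\Phi_G+e^{\beta|G|}\varphi_G(\xi_G)$. This is at most $2\Phi_G$ if $G$ is not exposed, and at most $2e^{\beta|G|}\Phi_G$ otherwise. Different cells use independent codewords. ∎

**The three phases.** For a cycle with a completed locate phase, define its *penalty balance* and its *sign* by

$$\delta=\sum_ip_i\big(2\cdot\mathbf 1\{\hat c_i=c_i\}-1\big),\qquad s=\begin{cases}+1,&d(u(c),\hat u)<\zeta N,\\-1,&\text{otherwise.}\end{cases}$$

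The sign is defined in the same way for any cycle with an alarm. For cycles without a completed locate phase, put $\delta=0$. The inequalities in the next three lemmas hold whenever the run is consistent.

**Lemma 3** (repair phase). *Let $S_{\rm rep}$ be the true score in all repair rounds. These rounds have a factor $M$ with*

$$\ln M\ge S_{\rm rep}-kN-\sum_{\rm cycles}\delta-O(JN).$$

**Lemma 4** (check phase). *A completed check with $r$ rounds and true score $w$ has a factor $M$ as follows.*

*(a) Suppose it is a pass. Let $c'$ be determined by the repair rounds, and suppose that either $c'\in\mathcal C\setminus\{c\}$, or $c'=c$ and $d(\hat c,c)>\eta N/2$. Then $\ln M\ge L(\sigma(c'))-O(rN)$.*

*(b) If it is a timeout, then $\ln M\ge w-O(rN)$.*

*(c) If it is an alarm, then $r\ge\mu/4$ and $\ln M\ge w+s\mu\beta N-O(rN)$.*

**Lemma 5** (locate phase). *A completed locate phase with $r'$ rounds and true score $w'$ has a factor $M$ with*

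$$\ln M\ge w'+\delta-s\mu\beta N-O\big((r'+\mu)N\big).$$

These lemmas are proved in Appendices C, D and E.

**Combining the phases.** An error can occur in only two ways.

- Every estimate $\hat c$ is at distance greater than $\eta N/2$ from $c$. In this case take $c'=c$.
- The list contains $c$, and some other entry $c'$ has $\Delta(c')\ge\Delta(c)$.

Let $\ell$ be zero in the first case, and the position of $c'$ in the list in the second. For fixed $(\alpha,\ell)$, the vector $c'$ is determined by the repair rounds of the forced run. Let $M_{\alpha,\ell}$ be the product of all the factors of Lemmas 3–5, where a pass gets the factor $1$ if the hypothesis of (a) fails. Then $\mathbb E[M_{\alpha,\ell}\mid\mathcal G]\le1$.

Suppose that an error occurs with record $\alpha$ and index $\ell$. Then the hypothesis of (a) holds at every pass. The last cycle may be cut off during its check or locate phase, and we use no factor for those two phases. They have at most $2T$ rounds, so their true score is at most $2T\beta N=O(JN)$.

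Now add the bounds. The terms $\delta$ cancel between Lemmas 3 and 5. The terms $s\mu\beta N$ cancel between Lemmas 4 and 5. Each term $O(\mu N)$ is absorbed by the at least $\mu/4$ rounds of the preceding alarm. The passes contribute $\Delta(c')$, which is at least their true score $\Delta(c)$. Therefore

$$\ln M_{\alpha,\ell}\ge S-kN-O(JN). \tag{7}$$

Let $0\le\rho\le1$. Jensen's inequality gives $\mathbb E[M_{\alpha,\ell}^\rho\mid\mathcal G]\le1$, and $S$ is determined by $\mathcal G$. For large $n$ there are at most $e^{JN}$ pairs $(\alpha,\ell)$. Hence (7) gives

$$\mathbb P\{\text{error}\}\le\sum_{\alpha,\ell}\mathbb E\Big[\big(M_{\alpha,\ell}\,e^{kN-S+O(JN)}\big)^\rho\Big]\le e^{\rho kN+O(JN)}\max_\alpha\mathbb E\,e^{-\rho S}. \tag{8}$$

**The true score.** Let $X\sim Q$, and let $Y$ be the output of $W$ for the input $X$. A conditional type $V$ has probability at most $e^{-\tau D(V\|W|P)}$, and on it $\lambda\ge\tau I(P,V)-O(\ln\tau)$. Thus

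$$\mathbb E\,e^{-\rho\lambda(X,Y)}\le\exp\big(-\tau E_0(\rho,P,W)+O(\ln\tau)\big).$$

With noiseless feedback, the $JN$ true scores of a forced run are independent and have this law. Combining (3) and (8), and using $E_0\le\ln|\mathcal X|$ for the unused symbols, we get

$$\mathbb P\{\text{error}\}\le\exp\Big(-n\Big(E_0(\rho,P,W)-\rho R-O\big(\tfrac{\ln\tau}{\tau}\big)\Big)\Big). \tag{9}$$

This holds for all large $n$, uniformly in $c$, $\rho$ and $W$.

With a noisy return channel, send each instruction in $\tau N$ uses of $W'$. Put $\kappa'=\min(\kappa,\ln|\mathcal X|)-\eta$. The number of instructions is constant, so by the expurgated bound [1] each is received wrongly with probability at most $e^{-\kappa'\tau N}$ for large $N$. In a forced run the instructions are fixed, so these errors are independent of one another and of the forward channel. A round with a wrong instruction still has true score at least $-N$. Hence

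$$\mathbb E\,e^{-\rho S}\le\Big(\big(\mathbb E\,e^{-\rho\lambda(X,Y)}\big)^N+e^{-\kappa'\tau N+N}\Big)^J .$$

So (9) holds with $\min(E_0,\kappa)$ in place of $E_0$.

**Fixing the code.** For fixed tables and functions, and fixed $W'$, the average error probability has the form

$$\sum_\nu a_\nu\prod_{x,y}W(y|x)^{\nu(x,y)}.$$

Here $\nu$ ranges over at most $(n+1)^{|\mathcal X||\mathcal Y|}$ matrices of counts, and the coefficients $a_\nu\ge0$ do not depend on $W$. By Markov's inequality, with probability tending to one we have $a_\nu\le e^{\eta n}\,\mathbb E\,a_\nu$ for all $\nu$. Any such realization is a deterministic code that satisfies (9), or its noisy version, for every $W$ and $\rho$ at once.

Choosing $\tau$ large proves the error bounds in both theorems. The feedback was counted in Section II-B, and the running time is bounded next. ∎

## IV. Coding Complexity

In this section the constants may depend on $\tau$. The code is described by the tables, the functions $h_{i,a}$, the permutations, the partitions and the two outer codes. Every cell has at most $\max(K_1^T,K_2^J)$ positions, so every table has constant size. The whole description takes $O(n)$ words.

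The encoder computes $c$ once. In each round it forms the requested vector and partition and makes one lookup per slot. This takes $O(N)$ time.

For each cell, the decoder stores the scores and penalties of all its values. These are integers bounded independently of $n$, so a cell has finitely many possible states. The integer $f(G)$ and the minimizer in (5) can therefore be tabulated, and no real arithmetic is needed. Updating all cells and trying all $D_1$ or $D_2$ merges takes $O(N)$ time.

A locate step makes $2H\beta$ calls to a linear-time decoder. The final decision makes a bounded number of further calls and evaluates $\Delta$ on a list of bounded size. On a noisy return link, each instruction is decoded by comparing a constant number of codewords.

There are $J$ rounds, so the total time is $O(n)$ for every message and every output sequence.

## V. Conclusion

A bounded number of feedback bits is enough to bring linear-time codes arbitrarily close to the random coding exponent of every DMC. Above the critical rate, such codes are therefore as reliable, in exponent, as the best codes with full feedback and unlimited computation.

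Several questions remain. Our constants are far too large for practice, and our tables are drawn at random once rather than given explicitly. Below the critical rate, full feedback can give a larger exponent than the one proved here. The main open question is whether the last constant number of feedback bits can be removed. Our method does not do this, because its partitions must be chosen after the noise has been observed.

## Appendix A: Proof of Corollary 1

The function $E_0(\rho,P,W)$ is at least Gallager's function for the same $P$, and the two have the same maximum $E_0(\rho)$ over $P$ [21]. Gallager's function is continuous in $P$, so rational pmfs approach this maximum.

Apply Theorem 1 with a sequence of such pmfs and with $\epsilon\to0$. Advance along the sequence slowly enough in $n$ that the constants stay below $B(n)$. This gives the exponent $E_r(R)=E_{sp}(R)$. The sphere packing bound holds for fixed-length codes with full feedback on every DMC at these rates [8], which gives the converse.

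By Theorem 2, a noisy return channel loses nothing if some $\rho$ maximizing $E_0(\rho)-\rho R$ has $E_0(\rho)\le\kappa$. If $W'=W$, Jensen's inequality gives $\kappa\ge E_0(1)$, so this condition holds.

For the last case, recall that for each $P$ Gallager's function is either linear or strictly concave in $\rho$ [1]. If $E_0(\rho)=\rho C$ for some $\rho>0$, the same therefore holds for all $\rho>0$, and $R_{cr}=C$. So $R_{cr}<C$ implies $E_0(\rho)<\rho C$ for all $\rho>0$. The maximizing $\rho$ then tends to zero as $R\to C$, and $E_0(\rho)\le\kappa$ eventually holds for any $\kappa>0$. ∎

## Appendix B: Proof of Lemma 1 and of (2)

Let $K=\lceil2b^2/\eta\rceil$ and fix $f$. Cut a uniformly random permutation of $[m]$ into consecutive sets of size $K$. The mean of $f$ on one set has expectation at least $2$ and variance at most $b^2/K$. By Chebyshev's inequality it is below $1$ with probability at most $\eta/2$.

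A transposition changes the number of such bad sets by at most $2$. By Azuma's inequality, that number exceeds $\eta m/K$ with probability at most $\exp(-\eta^2m/(32K^2))$. Take $D>32K^2\eta^{-2}\ln(b+1)$ independent partitions. There are at most $(b+1)^m$ functions $f$, so the expected number for which all $D$ partitions fail is less than one. This proves Lemma 1.

For (2), take independent uniform permutations. Fix sets $U,V$ with $|U|>\eta N/2$ and $|V|>\eta^2N$. The probability that $\pi_a(V)$ misses $U$ for every $a$ is at most $(1-\eta/2)^{K_0\eta^2N}\le e^{-2N}$. There are at most $4^N<e^{2N}$ pairs $(U,V)$. ∎

## Appendix C: Proof of Lemma 3 (Repair Phase)

Define

$$\Phi=\sum_{v\in\mathcal V^N}\exp\big(A(v)+\Lambda d(v,c)\big).$$

This is a product over the cells. Initially $\ln\Phi\le(k+\Lambda)N$, and at all times $\ln\Phi\ge A(c)$. Let $M$ be the product of the factors of Lemma 2 over all repair rounds.

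Taking $x=c_G$ in (5) shows that an exposed cell has $\operatorname{gap}(G)<\beta|G|$. In a consistent run, (4) therefore gives $m\le\eta N$. So the logarithm of each round's factor is at least $\ln(\Phi^+/\Phi)-O(N)$.

Between repair rounds, $\Phi$ changes only when penalties are added. Let $\Phi'$ be its value after one such update. Since $0\le p_i\le\Lambda$, for every block $i$ and every value $v_i$ we have

$$\Lambda\mathbf 1\{v_i\ne c_i\}-p_i\mathbf 1\{v_i=\hat c_i\}\le\Lambda\mathbf 1\{v_i\ne\hat c_i\}+(\Lambda-p_i)\mathbf 1\{\hat c_i\ne c_i\}.$$

The preceding repair phase ended with $\Gamma<3\beta N$, which means that

$$\sum_v\exp\big(A(v)+\Lambda d(v,\hat c)\big)\le\exp\big(A(\hat c)+3\beta N\big).$$

Here $A$ is taken before the update. Combining the two inequalities,

$$\ln\Phi'\le A(\hat c)+\Lambda d(\hat c,c)+3\beta N-\sum_{i:\hat c_i\ne c_i}p_i\le\ln\Phi+3\beta N-\sum_{i:\hat c_i\ne c_i}p_i. \tag{10}$$

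Each alarm takes at least $\mu/4$ rounds, as shown at the start of Appendix D. So there are at most $4J/\mu$ updates, and their terms $3\beta N$ sum to $O(JN)$.

At the end of transmission,

$$\ln\Phi\ge A(c)=S_{\rm rep}-\sum_{\rm cycles}\ \sum_{i:\hat c_i=c_i}p_i .$$

Now telescope the ratios $\Phi^+/\Phi$, using (10) at each update. This gives

$$\ln M\ge S_{\rm rep}-\sum_{\rm cycles}\Big(\sum_{i:\hat c_i=c_i}p_i-\sum_{i:\hat c_i\ne c_i}p_i\Big)-(k+\Lambda)N-O(JN).$$

Since $\Lambda\le J$, the lemma follows. ∎

## Appendix D: Proof of Lemma 4 (Check Phase)

The quantity $\Gamma/(\beta N)$ starts at $\tau\ln4$ and changes by at most $2$ in a round. In a consistent run this has three consequences.

- A pass has $r\ge(\tau-3)/2$ and ends with $\Gamma<3\beta N$, so $\Gamma=O(rN)$.
- An alarm has $r\ge(\mu-2\tau)/2\ge\mu/4$ and ends with $\mu\beta N\le\Gamma\le(\mu+3)\beta N$.
- A timeout has $r=T$ and ends with $\Gamma\le(\mu+1)\beta N=O(rN)$.

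For alarms and timeouts we also have $N\ln q=O(\tau^2N)=O(rN)$.

**A potential for a given $c'$.** Write $\sigma=\sigma(c)$ and $\sigma'=\sigma(c')$, and define

$$\mathcal E=\{j:\hat\sigma_j=\sigma_j=\sigma'_j\},\qquad\mathcal B=\{j:\hat\sigma_j\ne\sigma_j=\sigma'_j\}.$$

Each slot belongs to a cell of the partition used in its round. Let $L^{1}$ count the scores in slots whose cell is not contained in $\mathcal E\cup\mathcal B$. Let $L^{2}$ count the scores in slots whose cell is contained in $\mathcal E$ or meets $\mathcal B$. A slot may be counted in both. Define

$$\Phi=e^{L^1(\sigma')}\sum_{v:\ v=\hat\sigma\text{ outside }\mathcal E}e^{L^2(v)}.$$

This is a product over the current cells, and its initial value is $q^{|\mathcal E|}$. Consider one round and one cell $G$.

If $G\subseteq\mathcal E$, then $\Phi_G=\sum_ve^{L_G(v)}$ and $\sigma_G=\hat\sigma_G$. By (6), $G$ is exposed exactly when $\operatorname{gap}(G)<\beta|G|$.

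If $G\not\subseteq\mathcal E$, every answer whose score is counted is wrong. Indeed, $L^1$ is updated only when $\sigma'_G\ne\sigma_G$. Also, $L^2$ is updated only when $G$ meets $\mathcal B$, and on $\mathcal B$ each admissible $v$ differs from both $\sigma$ and $\sigma'$. So when both are updated, they use distinct wrong answers. By (1), $\mathbb E\,\Phi_G^+\le\Phi_G$.

The proof of Lemma 2 therefore applies, with $m$ counting the exposed cells inside $\mathcal E$. In a consistent run $m\le\eta N$ by (4). The product of the factors for the rounds is thus a factor $M_0$ with

$$\ln M_0\ge\ln\Phi_{\rm end}-|\mathcal E|\ln q-O(rN).$$

To bound $\Phi_{\rm end}$, let $\tilde\sigma$ equal $\sigma$ on $\mathcal B$ and $\hat\sigma$ elsewhere. By (6), $L(\tilde\sigma)\le L(\hat\sigma)+\Gamma$. The scores of these two vectors differ only in slots whose cell meets $\mathcal B$, so

$$L^2(\hat\sigma)\ge L^2(\tilde\sigma)-\Gamma .$$

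Every slot not counted in $L^1$ is counted in $L^2$, and on its cell $\tilde\sigma=\sigma'$. Every other slot counted in $L^2$ has score at least $-1$. Hence

$$L^2(\tilde\sigma)\ge L(\sigma')-L^1(\sigma')-rN .$$

Keeping only the term $v=\hat\sigma$ in $\Phi_{\rm end}$, we obtain

$$\ln M_0\ge L(\sigma')-\Gamma-|\mathcal E|\ln q-O(rN). \tag{11}$$

**Passes.** By hypothesis, one of $c'$ and $\hat c$ differs from $c$ in more than $\eta N/2$ blocks. This vector is known before the functions $h_{i,a}$ of the cycle are revealed. By (2), all but $\eta^2N$ checksums involve a block in which it differs from $c$. Each of these checksums agrees with the true one with probability $1/q$, independently of the others. Hence

$$\mathbb E\,q^{|\mathcal E|}\le2^Nq^{\eta^2N}=e^{O(N)}.$$

So $M=M_0\,q^{|\mathcal E|}/(2^Nq^{\eta^2N})$ is a factor for the stretch that includes the revealing of these functions. Together with (11) and $\Gamma=O(rN)$, this proves (a).

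**Timeouts, and alarms with $s=-1$.** Take $c'=c$ and $M=M_0$. Then (11) gives $\ln M\ge w-\Gamma-O(rN)$. The bounds on $\Gamma$ prove (b), and (c) for $s=-1$.

**Alarms with $s=+1$.** The sign is known before the wrong codewords of the check are revealed, so we may use a different factor here. Apply Lemma 2 to

$$\Phi=\sum_{v\in\mathbb Z_q^N}e^{L(v)}=e^{L(\hat\sigma)+\Gamma},$$

whose initial value is $q^N$.

Since $d(u(c),\hat u)<\zeta N$, the vectors $\sigma$ and $\hat\sigma$ differ in fewer than $K_0\zeta N$ positions. Cells have size at most $K_1^T$. So in every round, the cells on which the two vectors differ contain at most $K_0K_1^T\zeta N=\eta N$ positions.

This has two consequences. First, any other exposed cell has $\operatorname{gap}(G)<\beta|G|$, so $m\le2\eta N$ by (4). Second, $L(\hat\sigma)\ge w-2\beta\eta rN$. Therefore

$$\ln M\ge w+\Gamma-N\ln q-O(rN)\ge w+\mu\beta N-O(rN),$$

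which completes the proof of (c). ∎

## Appendix E: Proof of Lemma 5 (Locate Phase)

Write $u=u(c)$ and consider one step, with true score $w$. Let $L_j(a)$ be the total score of the symbol $a$ at position $j$ in this step. By (1),

$$M_{\rm step}=\prod_{j=1}^N\frac1{|\Sigma|}\sum_{a\ne z_j(u)}e^{L_j(a)}$$

is a factor.

If $y_j=z_j(u)$, the best wrong symbol has score $L_j(z_j(u))-\omega_j$. Otherwise it has score at least $L_j(z_j(u))+\omega_j$. Since $\ln|\Sigma|\le H$, it follows that

$$\ln M_{\rm step}\ge w-\operatorname{corr}(u)-HN. \tag{12}$$

We claim that

$$\operatorname{corr}(u)\le\omega\big(2\cdot\mathbf 1\{v=u\}-1\big)+8\eta H\beta N. \tag{13}$$

This is clear if $v=u$.

Suppose that $v\ne u$ and $\omega>0$. The codewords $z(u)$ and $z(v)$ agree in fewer than $2\eta N$ positions. At every other position, at most one of them equals $y_j$. So $\operatorname{corr}(u)+\operatorname{corr}(v)\le8\eta H\beta N$, which is (13).

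Suppose finally that $v\ne u$ and $\omega=0$. Let $n_e(\theta)$ and $n_x(\theta)$ count the errors and erasures relative to $z(u)$ at threshold $\theta$. Then

$$\operatorname{corr}(u)=\sum_{\theta=1}^{2H\beta}\big(N-2n_e(\theta)-n_x(\theta)\big).$$

If this were at least $4\eta H\beta N$, some $\theta$ would satisfy $2n_e+n_x\le(1-2\eta)N$. The decoder would then have found $u$, and $\omega$ would be positive. So (13) holds in this case too.

Together, (12) and (13) give

$$\ln M_{\rm step}\ge w+\omega\big(1-2\cdot\mathbf 1\{v=u\}\big)-O(HN). \tag{14}$$

Consider a far step. Its contribution to $\delta$ is at most $\omega$. If $v=u$, every $i\in F$ has $u_i\ne\hat u_i$, and hence $c_i\ne\hat c_i$. The contribution is then $-|F|\lfloor\omega/|F|\rfloor\le-\omega+N$. In both cases, the middle term of (14) is at least the contribution of the step to $\delta$, minus $N$.

Near steps contribute nothing to $\delta$. If $s=+1$, their middle terms sum to at least

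$$-\Omega\ge-\mu\beta N-2H\beta N=-\mu\beta N-O(\mu N).$$

If $s=-1$, every near step has $v\ne u$, because $v$ is within distance less than $\zeta N$ of $\hat u$ and $u$ is not. Their middle terms then sum to $\Omega$. Either $\Omega\ge\mu\beta N$, or the phase lasted $r'=T$ rounds, in which case $\mu\beta N=O(r'N)$. In both cases the sum is at least $\mu\beta N-O(r'N)$.

Let $M$ be the product of the factors $M_{\rm step}$. Summing (14) over the $r'/H$ steps proves the lemma. ∎
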